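\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}

\def\Z{\mathbb{Z}}
\def\e{\varepsilon}
\def\s{\sigma}
\DeclareMathOperator{\crn}{cr}

\begin{document}

\title{The complexity of the virtual crossing number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the virtual crossing number of a virtual knot is NP-hard to compute, and NP-hard to approximate within some constant factor greater than $1$. This holds inside every concordance class, and for ribbon knots, whose Alexander polynomial $\Delta_0$ and writhe polynomial vanish. The proof uses an exact formula for the virtual crossing number of a flat knot, from which we also deduce that this number is superadditive under connected sums of flat knots.
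\end{abstract}


\maketitle

\section{Introduction}

The {\em virtual crossing number} $vc(K)$ is the least number of virtual crossings in a diagram of a virtual knot $K$ \cite{ka}. It vanishes exactly when $K$ is classical, and finding it is one of the standard problems of the subject \cite{fikm}. Much of the work on it consists of lower bounds from polynomial invariants \cite{am, dk, sto}. In particular, Boden et al.\ \cite{bo} bounded it using the Alexander polynomial $\Delta_0$. Mellor \cite{me} showed that $\Delta_0$ determines the writhe polynomial $W_K(t)$, and deduced that the width of $W_K(t)$ is at most $2vc(K)$. These last two bounds can be computed in polynomial time, and one may hope that some refinement of them determines $vc(K)$, or at least estimates it closely.

We show that this is impossible unless $\mathrm{P} = \mathrm{NP}$: there is an $\e > 0$ such that approximating $vc(K)$ within a factor $1+\e$ is NP-hard. The closest earlier work on knots is by Manturov \cite{ma}, who used parity to bound $vc(K)$ below by the crossing number of a graph, and so found knots for which it is quadratic in the number of classical crossings. For graphs, the crossing number is NP-hard \cite{gj}, even with prescribed cyclic orders at the vertices \cite{pss}, and Cabello \cite{cab} proved that it is hard to approximate. Two things stand between those results and ours. A knot has infinitely many diagrams, with different underlying graphs. Moreover, whatever we add to a graph to prevent Reidemeister moves must cost far fewer crossings than the graph itself.

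Section \ref{S:virtual} recalls virtual knots, flat knots and their ribbon graphs. In Section \ref{S:flat} we express the virtual crossing number of any flat knot as a minimum of finitely many graph crossing numbers. Section \ref{S:graphs} goes in the other direction, turning a graph into a knot, and Section \ref{S:hard} contains the main result, Theorem \ref{T:hard}. Section \ref{S:applications} gives applications to polynomial bounds, the total crossing number and connected sums. The exact formula and the result on connected sums are proved only for flat knots; for general virtual knots they give lower bounds.

\section{Virtual knots and ribbon graphs} \label{S:virtual}

A virtual knot is a class of oriented diagrams, with classical and virtual crossings, modulo the classical and virtual Reidemeister moves. It is determined by the Gauss code of any of its diagrams \cite{ka}, and this is how knots will be given to an algorithm. If we also allow classical crossings to be switched, we obtain {\em flat knots}. We write $\overline{K}$ for the flat knot underlying $K$. Its virtual crossing number is a minimum over more diagrams, so $vc(\overline{K}) \leq vc(K)$.

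Cutting a diagram at a point gives a {\em long diagram}. We write $XY$ for the concatenation of long diagrams, and $[X]$ for the closure of $X$. The {\em forbidden moves} $FO$ and $FU$ interchange two consecutive overcrossings, respectively undercrossings, in the Gauss code. Two virtual knots are {\em concordant} if they are related by Reidemeister moves, births, deaths and saddles which trace out an annulus. A knot is {\em ribbon} if it can be taken to the unknot in this way without births.

A {\em ribbon graph} is a finite graph, possibly with loops and multiple edges, together with a cyclic order of the half-edges at each vertex. Two consecutive half-edges form a {\em corner}. Following edges from corner to corner traces out the {\em faces}, and the {\em length} of a face is its number of corners. A {\em drawing} of a ribbon graph $G$ is a generic immersion in the plane in which all the cyclic orders appear counterclockwise. The least number of double points in a drawing is denoted $\crn(G)$.

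A diagram $D$ has a $4$-valent ribbon graph $G(D)$, whose vertices are the classical crossings. (We take it to be empty if there are none.) The drawings of $G(D)$ are the diagrams with the same Gauss code as $D$, and their double points are the virtual crossings. Therefore, for virtual knots and for flat knots,
\begin{equation} \label{E:vc}
vc(K) = \min\{\crn(G(D)) : D \text{ is a diagram of } K\}.
\end{equation}

A $4$-valent vertex can be {\em smoothed} in two ways, by deleting it and joining its half-edges in two consecutive pairs. Orientations play no part in this, and we discard any circles without vertices. We write $H \leq G$ if $H$ is obtained from $G$ by smoothing some vertices. Smoothing vertices and deleting edges can be done within a drawing, so neither increases $\crn$.

For flat knots, the Reidemeister moves can be read from the faces of $G(D)$. A reducing move of type I or II removes a face of length $1$ or $2$, and a move of type III inverts a face of length $3$; in each case the vertices of the face must be distinct. The virtual moves leave $G(D)$ unchanged, and we will not mention them again. Call $D$ {\em irreducible} if no sequence of flat type III moves leads to a diagram admitting a reducing move. Clearly any diagram can be made irreducible by flat type III moves and reducing moves. We need the following uniqueness theorem of Kadokami and Cahn, which rests on work of Hass and Scott \cite{hs}.

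\begin{prop} \label{P:unique} \cite{kad, cahn}
Any two irreducible diagrams of a flat knot are related by type III moves.
\end{prop}

In particular, the irreducible diagrams are those with the fewest classical crossings, and they have finitely many Gauss codes.

\section{Flat knots} \label{S:flat}

We first show that, for a flat knot, only the irreducible diagrams matter in \eqref{E:vc}. The argument adapts the smoothing lemmas known for curves on a fixed surface \cite{nc, cce}.

\begin{lem} \label{L:smooth}
For every diagram $D$ of a flat knot, there is an irreducible diagram $M$ of the same flat knot with $G(M) \leq G(D)$.
\end{lem}
\begin{proof}
We use induction on the number of type III moves and reducing moves needed to make $D$ irreducible. Let $D'$ be the result of the first move, and suppose that $G(M') \leq G(D')$ with $M'$ irreducible. If the move is reducing, then $G(D')$ is obtained from $G(D)$ by smoothing the one or two crossings involved, and we take $M = M'$.

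Suppose the move has type III. Ignoring orientations, it exchanges the flat braids $\s_1\s_2\s_1$ and $\s_2\s_1\s_2$. At each vertex of the triangle, one smoothing {\em opens} the triangle into the opposite corner, and the other {\em rounds} the corner of the triangle. Consider the smoothings which take $G(D')$ to $G(M')$.

If no vertex of the triangle is smoothed, then the triangle is a face of $G(M')$. Let $M$ be the result of the type III move on this face. Then $M$ is irreducible, and the same smoothings take $G(D)$ to $G(M)$.

Next suppose some vertex is opened. Opening the first crossing of $\s_1\s_2\s_1$ and opening the last crossing of $\s_2\s_1\s_2$ both give $\s_2\s_1$. By the threefold symmetry of the move, each opening on one side agrees with an opening on the other. Hence $G(M') \leq G(D)$.

In the remaining case, some vertices are rounded and none is opened. Then all three are rounded, since otherwise $M'$ would admit a reducing move. This leaves a circle and three disjoint arcs, and we get the same three arcs by opening all three vertices on the other side of the move. Again $G(M') \leq G(D)$.
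\end{proof}

Together with \eqref{E:vc}, this gives an exact formula.

\begin{thm} \label{T:flat}
For any virtual knot $K$,
$$vc(K) \geq vc(\overline{K}) = \min\{\crn(G(M)) : M \text{ is an irreducible diagram of } \overline{K}\}.$$
\end{thm}

\begin{cor} \label{C:exact}
If $D$ is a diagram of $K$ and every face of $G(D)$ has length at least $4$, then $vc(K) = \crn(G(D))$.
\end{cor}
\begin{proof}
By Proposition \ref{P:unique}, every irreducible diagram of $\overline{K}$ has ribbon graph $G(D)$.
\end{proof}

\subsection{Beads} \label{SS:beads}

To use these results we need a cheap way to lengthen faces. A {\em bead} is the long diagram with Gauss code O1+O2+U1+U2+, drawn with one virtual crossing. Its closure is the virtual trefoil. Name the three internal edges $e_1, e_2, e_3$ in order, and let $e_0$ be the closing edge. The cyclic orders at the two vertices are
$$(e_1, e_3, e_0, e_2) \qquad \text{and} \qquad (e_2, e_0, e_1, e_3).$$
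There are two faces, of lengths $2$ and $6$, one on each side of $e_0$. So inserting a bead in an edge creates no new face, and adds $2$ corners on one side of the edge and $6$ on the other. Two consecutive beads form a {\em double bead}. Any face running along a double bead has length at least $4$.

\begin{example}
Let $K$ be the closure of $k \geq 2$ consecutive beads. Its faces have lengths $2k$ and $6k$, so Corollary \ref{C:exact} applies. In each bead, the edges $e_1, e_2, e_3$ have the same cyclic order at both vertices, so they cannot be drawn without a double point. Thus $vc(K) = k$. The width of $W_K(t) = k(t - 2 + t^{-1})$ gives only $vc(K) \geq 1$.
\end{example}

Call a long diagram $Y$ with at least one classical crossing {\em rigid} if, for every long diagram $L$, each face of $G([LY])$ with a vertex in $Y$ has length at least $4$.

\begin{lem} \label{L:rigid}
Suppose $Y$ is rigid, and $K$ has a diagram $[LY]$. Then $vc(\overline{K}) \geq \crn(G([Y]))$.
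\end{lem}
\begin{proof}
Any type III move or reducing move on $[LY]$ takes place within $L$, and gives a diagram $[L'Y]$. So $\overline{K}$ has an irreducible diagram of this form, and by Proposition \ref{P:unique} all of its irreducible diagrams have this form. Smoothing every crossing of $L'$ shows that $G([Y]) \leq G([L'Y])$. Now apply Theorem \ref{T:flat}.
\end{proof}

\section{From graphs to knots} \label{S:graphs}

Let $R$ be a connected ribbon graph with $e \geq 1$ edges, in which every vertex has even degree. We will build a long diagram $Y_R$ in four steps. First find, in polynomial time, any drawing of $R$ with $B = O(e^2)$ double points, and put $r = 2B+1$.

\smallskip
{\em Step 1: spirals.} Around each vertex, of degree $d$ say, take a small annulus crossed by $d$ radial half-edges $\ell_1, \dots, \ell_d$, in counterclockwise order. Replace $\ell_1$ by a spiral with the same endpoints, which makes $r$ counterclockwise turns at a constant rate as it moves inward. Declare its intersections with $\ell_2, \dots, \ell_d$ to be vertices. Delete the original vertex, and join the $d$ inner ends in consecutive pairs by disjoint arcs.

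The result is a connected $4$-valent ribbon graph $F$. It has $e$ {\em outer} edges, coming from the edges of $R$, and $e$ {\em inner} edges, which contain the joining arcs. Every face which runs along neither an outer nor an inner edge is a quadrilateral between two successive turns of a spiral.

\smallskip
{\em Step 2: one component.} Going straight ahead at each vertex decomposes $F$ into closed curves. Each contains an outer edge, so there are at most $e$ of them. If there are several, then two of them meet at some vertex. Replace that vertex by two vertices bounding a bigon, as when $\s_1$ is replaced by $\s_1^2$. This merges the two curves, shortens no face, and can be undone by a smoothing. After at most $e-1$ replacements we have a single curve, which we orient.

\smallskip
{\em Step 3: beads.} Insert a double bead in each outer edge, in each inner edge, and in one edge of each bigon from Step 2. In one inner edge insert a second double bead, and cut the curve between the two. We have used at most $3e$ double beads. Choose the crossings so that each is met first as an overcrossing; the beads already have this property. Call the resulting long diagram $X$.

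\smallskip
{\em Step 4: doubling.} Let $X^*$ be the reflection of $X$ in a line of the plane, with its orientation reversed. Its Gauss code is that of $X$ read backwards, with all signs changed. Put $Y_R = XX^*$.

\smallskip
The Gauss code of $Y_R$ is found in polynomial time. The reason for using spirals is that they supply many vertices while requiring only $O(e)$ beads.

\begin{prop} \label{P:transfer}
Let $L$ be a long diagram with $v$ virtual crossings, and let $K$ be the virtual knot with diagram $[LY_R]$. Then
$$2\crn(R) \leq vc(\overline{K}) \leq vc(K) \leq 2\crn(R) + 12e + v.$$
\end{prop}
\begin{proof}
For the upper bound, carry out the construction (with the same $r$) on an optimal drawing of $R$. The only new double points are in the beads. After moving the point at infinity next to the cut, we have a long diagram with the Gauss code of $X$ and at most $\crn(R) + 6e$ virtual crossings. Its reflection does the same for $X^*$.

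For the lower bound, we first check that $Y_R$ is rigid. Both $X$ and $X^*$ begin and end with double beads, so any face which enters or leaves one of them has length at least $4$. A face lying within one of them either runs along a double bead, or comes from a quadrilateral of $F$. So it too has length at least $4$. Lemma \ref{L:rigid} gives $vc(\overline{K}) \geq \crn(G([Y_R]))$.

Let $\Gamma$ be $F$ with its inner edges deleted. In $G([Y_R])$, smooth away the beads and the extra vertices from Step 2, and then delete the inner edges, including the two that join the halves. What remains is the disjoint union of $\Gamma$ and its mirror image. So it suffices to prove that $\crn(\Gamma) \geq \crn(R)$.

Take a drawing of $\Gamma$ with $N$ double points. Since $B \geq \crn(R)$, we may assume that $N \leq B$. Consider one of the annuli from Step 1. For $1 \leq j \leq r$, let $P_j$ be the path in the $j$th turn of the spiral from its vertex on $\ell_2$ to its vertex on $\ell_d$. These paths are disjoint in $\Gamma$, and $r > 2N$. So some $P_j$ contains no double point of the drawing.

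Delete the part of the spiral after $P_j$, and the parts of $\ell_2, \dots, \ell_d$ further inward than $P_j$. Direct the remaining strands inward, and smooth each vertex preceding $P_j$ on the spiral in the way that respects these directions. In the original annulus, the radius decreases along every resulting strand. So we obtain $d$ arcs, with disjoint interiors, which run from the outer boundary to $P_j$. Together with $P_j$ they form a tree embedded in a disk. Contracting $P_j$ therefore gives a single vertex with the original cyclic order.

This contraction can be done in our drawing of $\Gamma$ without adding double points, because there are none on $P_j$. Treating every annulus in this way, we obtain a drawing of $R$ with at most $N$ double points. Hence $N \geq \crn(R)$.
\end{proof}

Although $Y_R$ may require many virtual crossings, it is trivial in several other senses. The arguments are standard; see \cite{bn} for the first and \cite{sat} for the second.

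\begin{prop} \label{P:invisible}
Let $J$ and $K$ be the virtual knots with diagrams $[L]$ and $[LY_R]$. Then
\begin{enumerate}
\item $K$ is concordant to $J$ by a concordance without births;
\item $K$ can be changed into $J$ by Reidemeister moves and $FO$ moves, and also by Reidemeister moves and $FU$ moves;
\item $W_K(t) = W_J(t)$.
\end{enumerate}
\end{prop}
\begin{proof}
Suppose $X$ has $n$ classical crossings. For each of the $2n$ letters in its Gauss code, perform a saddle between the edge preceding that letter and the corresponding edge of $X^*$. This leaves $[L]$ and $2n$ circles, each carrying one letter and its reflected copy. Each crossing of $X$ now cancels its reflected copy by a type II move, and $2n$ deaths remove the circles. This proves (1).

The first undercrossing in $X$ is preceded only by overcrossings, one of which belongs to the same crossing. So this crossing can be removed by $FO$ moves and a type I move. Repeating this removes all of $X$, and the reflected moves remove $X^*$. For $FU$ moves, start instead from the last overcrossing in $X$. This proves (2).

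Finally, $W_K(t)$ is the sum of $\mathrm{sign}(c)(t^{Ind(c)} - 1)$ over the classical crossings \cite{me}. The index $Ind(c)$ is a signed count of the chords meeting the chord of $c$ in the Gauss diagram, so concatenation does not change it. Corresponding crossings of $X$ and $X^*$ have equal indices and opposite signs, which proves (3).
\end{proof}

\section{Hardness of the virtual crossing number} \label{S:hard}

Let $H$ be a connected simple graph with three distinguished vertices $t_1, t_2, t_3$, called {\em terminals}. Let $c(H)$ be the least number of edges whose removal leaves the terminals in three different components. The following result is due to Dahlhaus, Johnson, Papadimitriou, Seymour and Yannakakis; its second part uses the PCP theorem.

\begin{prop} \label{P:cut} \cite{djpsy, almss}
Given $H$ and an integer $k$, it is NP-hard to decide whether $c(H) \leq k$. There is an $\e_0 > 0$ such that it is NP-hard to approximate $c(H)$ within a factor $1+\e_0$.
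\end{prop}

Following the idea of Cabello \cite{cab}, we separate the terminals by a frame of heavy edges. With cyclic orders at our disposal, three edges are enough.

Start with two vertices $p$ and $q$, joined by three {\em heavy} edges $h_1, h_2, h_3$, with the cyclic orders of a planar embedding. Add the edges of $H$, which we call {\em light}, identifying all three terminals with $p$. Place the half-edges at $t_i$ in the corner of $p$ between $h_i$ and $h_{i+1}$ (indices modulo $3$). Order them arbitrarily within that corner, and choose any cyclic orders at the other vertices. Call this ribbon graph $R_0$. For positive even integers $a$ and $b$, let $R$ be obtained from $R_0$ by replacing each light edge with $a$ parallel copies and each heavy edge with $b$ parallel copies. Then $R$ is connected and has even degrees.

\begin{lem} \label{L:cut}
If $H$ has $m$ edges, then $ab\,c(H) \leq \crn(R) \leq ab\,c(H) + 4a^2m^2$.
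\end{lem}
\begin{proof}
Consider any drawing of $R_0$. Label each point off the heavy edges by the winding numbers, modulo $2$, of the closed curves $h_1 \cup h_2$ and $h_2 \cup h_3$ about it. Crossing $h_1$, $h_2$ or $h_3$ changes the label by $(1,0)$, $(1,1)$ or $(0,1)$. So the three corners between the heavy edges at $p$ have different labels. Give each terminal the label of its corner, and each other vertex of $H$ the label of its position. Removing the edges of $H$ whose ends have different labels separates the terminals, and each of these edges crosses a heavy edge. So there are at least $c(H)$ crossings between light and heavy edges.

Now take a drawing of $R$, and choose one copy of each edge of $R_0$, uniformly and independently. The result is a drawing of $R_0$. Each crossing between a light and a heavy edge survives with probability $1/ab$. So the drawing of $R$ has at least $ab\,c(H)$ of them.

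For the upper bound, partition the vertices of $H$ into sets $V_1, V_2, V_3$, with $t_i \in V_i$ and with $c(H)$ edges between different sets. Embed the heavy edges in the sphere, and place the non-terminal vertices of $V_i$ in the disk bounded by $h_i$ and $h_{i+1}$. Let each edge between different sets cross, once, the heavy edge common to the two disks. Regard each disk as round, and draw the light edges in it as straight segments in general position. This gives at most $m^2/2$ double points in each disk. The order of the half-edges at a vertex of $H$ of degree $d$ can be corrected with at most $d^2/2$ further double points, and these total at most $2m^2$. So $R_0$ has a drawing with $c(H)$ crossings between light and heavy edges, at most $4m^2$ between light edges, and no others. Taking parallel copies of the edges completes the proof.
\end{proof}

We can now prove the main result.

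\begin{thm} \label{T:hard}
Given the Gauss code of a virtual knot $K$ and an integer $k$, it is NP-hard to decide whether $vc(K) \leq k$. Moreover, there is an $\e > 0$ such that it is NP-hard to approximate $vc(K)$ within a factor $1+\e$. The same statements hold for flat knots.

For any fixed virtual knot $J$, both statements remain true, with the same $\e$, if $K$ is required to satisfy conclusions (1), (2) and (3) of Proposition \ref{P:invisible}.
\end{thm}
\begin{proof}
Fix a long diagram $L$ whose closure represents $J$, and suppose it has $v$ virtual crossings. Fix a positive integer $s$, to be chosen below. Given $H$ with $m$ edges, construct $R$ with
$$a = 2s, \qquad b = 2s^2m^2,$$
and let $K$ have diagram $[LY_R]$. This takes polynomial time, and $K$ has the three properties in Proposition \ref{P:invisible}. The graph $R$ has $am + 3b$ edges. By Proposition \ref{P:transfer} and Lemma \ref{L:cut},
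$$2ab\,c(H) \leq vc(\overline{K}) \leq vc(K) \leq 2ab\,c(H) + 8a^2m^2 + 12am + 36b + v.$$
After division by $2ab$, the last four terms are at most $4/s$, $3/s$, $9/s$ and $v/s$. Writing $\delta = (16+v)/s$, we obtain
$$c(H) \leq \frac{vc(\overline{K})}{2ab} \leq \frac{vc(K)}{2ab} \leq c(H) + \delta.$$

Let $\e = \e_0/2$, and choose $s$ so large that $\delta < 1$ and $(1+\e)(1+\delta) \leq 1+\e_0$. Then $c(H) \leq k$ if and only if $vc(K) \leq 2ab(k+1) - 1$. Also, since $c(H) \geq 1$, any number $A$ with $vc(K) \leq A \leq (1+\e)vc(K)$ satisfies
$$c(H) \leq \frac{A}{2ab} \leq (1+\e_0)c(H).$$
Both statements now follow from Proposition \ref{P:cut}. The same argument applies to $vc(\overline{K})$.
\end{proof}

\section{Applications} \label{S:applications}

\subsection{Polynomial bounds} \label{SS:polynomial}

Take $J$ to be the unknot in Theorem \ref{T:hard}. The knots $K$ are then ribbon, so $\Delta_0(K) = 0$ by a theorem of Boden and Chrisman \cite{bc}. By \cite{me}, the writhe polynomial and the second-order writhe polynomial vanish as well. The upper and lower knot groups are invariant under $FO$ and $FU$ moves respectively, so both are infinite cyclic. Thus the problem is already hard for knots which none of these invariants distinguishes from the unknot. Other efficiently computable invariants cannot close the gap.

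\begin{cor} \label{C:bounds}
Let $\beta(K) \leq vc(K)$ be a lower bound which can be computed from a Gauss code in polynomial time, and let $\e$ be as in Theorem \ref{T:hard}. Unless $\mathrm{P} = \mathrm{NP}$, there is a ribbon virtual knot $K$, with $\Delta_0(K) = 0$ and both knot groups infinite cyclic, such that $vc(K) > (1+\e)\beta(K)$.
\end{cor}
\begin{proof}
Otherwise $(1+\e)\beta(K)$ would approximate $vc(K)$ within a factor $1+\e$ on all such knots.
\end{proof}

\subsection{Total crossing number} \label{SS:total}

The {\em total crossing number} of a knot is the least number of crossings, classical and virtual together, in any of its diagrams.

\begin{cor} \label{C:total}
Every flat knot has a diagram which minimizes the numbers of classical and virtual crossings simultaneously. The total crossing number is NP-hard to compute, both for flat knots and for virtual knots.
\end{cor}
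\begin{proof}
The first statement follows from Theorem \ref{T:flat} and Proposition \ref{P:unique}. For the second, let $L$ have no crossings in the proof of Theorem \ref{T:hard}, and let $n$ be the number of classical crossings of $[Y_R]$. All faces of this diagram have length at least $4$, so every diagram of $\overline{K}$ has at least $n$ classical crossings. By Corollary \ref{C:exact} and Theorem \ref{T:flat}, an optimal drawing of $G([Y_R])$ has $vc(K) = vc(\overline{K})$ virtual crossings. So both $K$ and $\overline{K}$ have total crossing number $n + vc(K)$.
\end{proof}

\subsection{Connected sums} \label{SS:sums}

A {\em connected sum} of $K_1$ and $K_2$ is any knot with a diagram $[L_1L_2]$, where $[L_i]$ is a diagram of $K_i$. It depends on the long diagrams chosen. We will need the ribbon graph version of a result of Lea\~nos and Salazar \cite{ls} on small edge cuts, and we include a proof.

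\begin{lem} \label{L:twocut}
For any long diagrams $L_1$ and $L_2$, $\crn(G([L_1L_2])) \geq \crn(G([L_1])) + \crn(G([L_2]))$.
\end{lem}
\begin{proof}
We may assume both diagrams have classical crossings. Take a drawing of $G([L_1L_2])$, and choose points $x$ and $y$, not double points, on the two edges joining $L_1$ to $L_2$. They divide the graph into connected pieces $H_1$ and $H_2$, each with loose ends at $x$ and $y$. Let $N_i$ be the number of double points of $H_i$, and $N_{12}$ the number of crossings between $H_1$ and $H_2$. Let $d_i$ be the least number of times a simple arc from $x$ to $y$ crosses $H_i$. Closing $H_i$ with such an arc shows that $\crn(G([L_i])) \leq N_i + d_i$. It remains to prove that $N_{12} \geq d_1 + d_2$.

Regard the image of $H_i$ as a plane graph. For $0 \leq j < d_i$, consider the union of the regions which can be reached from $x$ by crossing at most $j$ edges. Its boundary contains a cycle separating $x$ from $y$. This gives a family of $d_i$ edge-disjoint cycles in the image of $H_i$. Each of them is crossed by the other piece, which connects $x$ to $y$.

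A crossing between $H_1$ and $H_2$ lies on at most one cycle from each family. Give it weight $1$, shared equally among the cycles on which it lies. A cycle which meets no cycle of the other family receives weight at least $1$. A cycle which does meet one crosses it at least twice, and so also receives weight at least $1$. Hence $N_{12} \geq d_1 + d_2$.
\end{proof}

\begin{thm} \label{T:sum}
If $K$ is any connected sum of virtual knots $K_1$ and $K_2$, then
$$vc(K) \geq vc(\overline{K}) \geq vc(\overline{K_1}) + vc(\overline{K_2}).$$
\end{thm}
\begin{proof}
Call a diagram of $\overline{K}$ {\em divided} if it has the form $[L_1L_2]$, with $[L_i]$ a diagram of $\overline{K_i}$. If some divided diagram has a factor without classical crossings, then one summand is trivial and the other is $\overline{K}$, and there is nothing to prove. Assume this never happens. We claim that type III moves and reducing moves take divided diagrams to divided diagrams.

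This is clear if all the vertices of the face involved lie in one factor. Otherwise the face uses both edges joining the factors. It has at most three vertices, so one factor, say $L_1$, contains exactly one of them. This crossing then gives both the first and the last letter of the Gauss code of $L_1$. Move the two dividing points past these letters, transferring the crossing to $L_2$. Each closure $[L_i]$ changes only by a type I move, and the face now lies in $L_2$. This proves the claim.

It follows that $\overline{K}$ has a divided irreducible diagram, and by Proposition \ref{P:unique} all of its irreducible diagrams are divided. Theorem \ref{T:flat} and Lemma \ref{L:twocut} complete the proof.
\end{proof}

The second inequality can be strict. The virtual trefoil is trivial as a flat knot, but the closure of a double bead has virtual crossing number $2$ even as a flat knot.

\end{document}
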